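\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}
\newcommand{\HA}{{\cal H}_A}
\newcommand{\HB}{{\cal H}_B}
\newcommand{\cF}{{\cal F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Block decomposition and sharp rank thresholds for the distillability\\ and separability of low rank density matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study states $\varrho$ with local ranks $M\le N$ that cannot be distilled from a single copy. This class contains all states with a positive partial transpose (PPT). We prove that every such state is a sum, with linearly independent ranges, of a PPT state having no product vector in its range and of finitely many blocks. Each block is obtained from $\varrho$ by local filtering, and a block with local ranks $m,n$ has rank at least $m+n-1$. Consequently, an extreme point of this class which is not PPT has rank at least $M+N-1$. We show that the bound is attained for all $M,N\ge3$. A state of rank at most $N+k$, $k\ge1$, is PPT as soon as its partial transpose is nonnegative on vectors of Schmidt rank at most $k+1$. Its separability reduces by linear algebra to that of $(k+1)\times N$ states, and for fixed $k$ can be tested to accuracy $\epsilon$ in time polynomial in the input length and $\log(1/\epsilon)$. Finally, when the product vectors in the kernel form a variety of the expected dimension, a state of rank at most $M+N-2$ is PPT or distillable, and a state of rank at most $M+N-3$ is separable or distillable.
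\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about a bipartite mixed state are whether it is entangled and whether its entanglement can be distilled. A state $\varrho$ on $\HA\otimes\HB$ is separable if it is a mixture of product vectors $\ket{x,y}$. Separable states have a positive partial transpose (PPT), $\varrho^{T_A}\ge0$ \cite{Peres}. The converse holds in $2\times2$ and $2\times3$ systems \cite{sep} and fails in larger ones \cite{tran}. A state is {\em 1-undistillable} if
\begin{equation}
\bra{\psi}\varrho^{T_A}\ket{\psi}\ge0\quad\mbox{for all $\psi$ of Schmidt rank at most two.}
\label{undist}
\end{equation}
Otherwise it is {\em 1-distillable}: one copy can be locally projected onto an entangled pair of qubits \cite{bound}. Besides the PPT states, some states with a non-positive partial transpose (NPT) satisfy (\ref{undist}) \cite{evidence}.

Deciding separability is NP-hard in general \cite{Gurvits}, but much more can be said when the rank $r(\varrho)$ is low. We say that $\varrho$ is {\em supported on} $M\times N$ if its reduced states have ranks $M$ and $N$, and we take $M\le N$. States with $r(\varrho)<N$ are distillable, hence NPT \cite{rank2}. Extending a theorem for $M=2$ \cite{KCKL}, Horodecki, Lewenstein, Vidal and Cirac proved that PPT states with $r(\varrho)=N$ are separable \cite{HLVC}. Their theorem has since been extended in three directions.

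($i$) Chen and Djokovi\'c showed that NPT states of rank $N$ are 1-distillable \cite{CD11}, and that so are those of rank four, but not all those of rank five \cite{CD16}. Ding and Chen proved 1-distillability for irreducible NPT states of rank $N+1$ with $M>3$, and reduced the general rank $N+1$ problem to $M=3$ \cite{Ding}.

($ii$) Chen and Djokovi\'c analyzed the PPT states of rank $N+1$ \cite{CD13}. They also constructed extreme PPT states of rank $M+N-2$, the least rank of an entangled extreme PPT state suggested by the numerical study \cite{LMS}.

($iii$) Zhang and Zhu proved that a {\em real} state with $\varrho^{T_A}=\varrho$ splits into states of the same kind, each of rank at least the sum of its local ranks minus two \cite{ZZ}.

Here we prove a decomposition theorem for complex states of arbitrary rank, assuming only (\ref{undist}). We show that
\begin{itemize}
\item every 1-undistillable state splits into a PPT state without product vectors in its range and locally filtered blocks, where a block supported on $m\times n$ has rank at least $m+n-1$ (Theorem 1);
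\item for all $M,N\ge3$, the least rank of an NPT extreme point of the set of 1-undistillable states, supported on $M\times N$, is exactly $M+N-1$ (Theorem 2);
\item under a genericity condition on the kernel, (\ref{undist}) is equivalent to the PPT property up to rank $M+N-2$, and to separability up to rank $M+N-3$ (Theorem 3);
\item with no genericity condition, both the PPT property and the separability of states of rank $N+k$ reduce to $(k+1)\times N$ systems, which gives a polynomial time separability test for each fixed $k$ (Theorems 4 and 5).
\end{itemize}

Blocks cannot be avoided in a statement about all states. Adding a product state on new local levels raises $M+N$ by two and the rank by one, so any state can be hidden inside one with $r(\varrho)$ far below $M+N$. The bound $m+n-1$ has a precedent for sets of product vectors, the splitting theorem of Lovitz and Petrov \cite{LP}. In our setting the range need not contain any product vector, and we work with those in the kernel. The separability test holds in the worst case, whereas the algorithms of Ref.~\cite{JLV} reach higher ranks for generic inputs.

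In Section II we study the product vectors in the kernel. Section III proves the decomposition theorem. In Section IV we derive the criteria and give an example showing that the distillability thresholds are sharp. Section V lists some remaining questions.

\section{Product vectors in the kernel}

States are not normalized, and $\HA=\C^M$, $\HB=\C^N$. We write $R(h)$ for the range of an operator and $x^*$ for the complex conjugate of a vector, so that
\begin{equation}
\bra{a^*,b}h^{T_A}\ket{x^*,y}=\bra{x,b}h\ket{a,y}.
\label{pt}
\end{equation}
A Hermitian operator $h$ is determined by the numbers $h(x,y)\equiv\bra{x,y}h\ket{x,y}$.

For a subspace $E\subseteq\HA\otimes\HB$, let $F_E(x,y)$ be the orthogonal projection of $\ket{x,y}$ onto $E$. Let $Y_E$ be the closure of the image of $F_E$; the ordinary and Zariski closures agree. It is an irreducible algebraic cone spanning $E$, and we put $\ell(E)=\dim Y_E$. Clearly $\ell(E)\le\dim E$ and $\ell(E+E')\le\ell(E)+\ell(E')$. If $E$ lies in an $m\times n$ space, then $\ell(E)\le m+n-1$.

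An {\em arc} is a pair of Laurent series $x(t)=\sum_i x_it^i$, $y(t)=\sum_j y_jt^j$ with finitely many negative powers. We use two standard facts, both obtained by cutting down to an algebraic curve and completing it. Every point of $Y_E$ is the limit of $F_E$ along an arc as $t\to0$. A polynomial taking infinitely many values on an affine variety has a pole along some arc in that variety.

{\bf Definition.-} A Hermitian operator $h$ is {\em tame} if $h(x,y)\ge0$ for all $x,y$, and $h(x,y)=0$ implies $h\ket{x,y}=0$ and $h^{T_A}\ket{x^*,y}=0$. Its {\em zero set} is $Z(h)=\{(x,y):h(x,y)=0\}$.

Sums of tame operators are tame. If $h$ is tame with zero set $Z$, then $Z$ is a complex algebraic set, and $h^{T_A}$ is tame with zero set $Z^*=\{(x^*,y):(x,y)\in Z\}$. We define
\[
\cF(Z)=\{g=g^\dagger:\ g\ket{x,y}=0=g^{T_A}\ket{x^*,y}\ \mbox{for all }(x,y)\in Z\},\qquad
E(Z)=\sum_{g\in\cF(Z)}R(g).
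\]
By (\ref{pt}), every $g\in\cF(Z)$ satisfies
\begin{equation}
\bra{x,b}g\ket{a,y}=0\qquad\mbox{for all }(x,y)\in Z,\ a\in\HA,\ b\in\HB.
\label{orth}
\end{equation}
A subspace $E$ is {\em adapted} to $h$ if $R(h)\subseteq E\subseteq E(Z)$. In that case $F_E$ vanishes exactly on $Z$.

For $U\subseteq\HA$ let $U^\circ=\{y:U\times\{y\}\subseteq Z\}$, and define $V^\circ$ for $V\subseteq\HB$ in the same way. These sets are subspaces, and we call them {\em closed}. Intersections of closed subspaces are closed.

The first part of the next lemma is an observation used in Refs.~\cite{CD11,CD16}. For separable states the second part appears in Ref.~\cite{CD13}.

{\bf Lemma 1.-} (i) Every 1-undistillable state is tame. (ii) The zero set of a tame operator is a finite union of products $U\times V$ of subspaces. Its irreducible components are the sets $U\times U^\circ$ with $U$ closed, so there are finitely many closed subspaces.

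{\it Proof.-} (i) If $\varrho(x,y)=0$, then $\varrho\ket{x,y}=0$ by positivity. Applying (\ref{undist}) to $\ket{x^*,y}+\lambda\ket{a,b}$ for small complex $\lambda$ gives $\bra{a,b}\varrho^{T_A}\ket{x^*,y}=0$ for all $a,b$.

(ii) Let $w=(x,y)$ and $w'=(x',y')$ run over the smooth points of one irreducible component of $Z$. These form a connected complex manifold. For fixed $a,b$, the function $\bra{x,b}h\ket{a,y'}$ is antiholomorphic in $w$ and holomorphic in $w'$. By (\ref{orth}) it vanishes for $w=w'$, hence identically. Taking $a=x$, $b=y'$ gives $(x,y')\in Z$. By bilinearity the component lies in a product of subspaces contained in $Z$, and therefore equals it. So the components are the maximal such products, which are the sets $U\times U^\circ$ with $U$ closed. $\Box$

The second lemma says that leading terms never cancel, as in Gauss's lemma on products of polynomials.

{\bf Lemma 2.-} Let $h$ be tame with zero set $Z$, and let $E$ be adapted to $h$. Along any arc, the order in $t$ of $F_E(x(t),y(t))$ is
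\begin{equation}
\gamma=\min\{i+j:(x_i,y_j)\notin Z\}.
\label{order}
\end{equation}
If $\gamma$ is finite, the leading coefficient $e=\sum_iF_E(x_i,y_{\gamma-i})$ satisfies
\begin{equation}
\bra{e}g\ket{e}=\sum_i g(x_i,y_{\gamma-i})
\label{pyth}
\end{equation}
for all $g\in\cF(Z)$ with $R(g)\subseteq E$.

{\it Proof.-} All coefficients of order below $\gamma$ vanish. For $i<i'$ we have $(x_i,y_{\gamma-i'})\in Z$, so (\ref{orth}) gives $\bra{x_i,y_{\gamma-i}}g\ket{x_{i'},y_{\gamma-i'}}=0$. This proves (\ref{pyth}). For $g=h$ the right-hand side is positive, so $e\ne0$. $\Box$

The third lemma transfers information from $h$ to $h^{T_A}$. It needs an argument because $(x,y)\mapsto(x^*,y)$ is neither holomorphic nor antiholomorphic. We use standard facts on resolutions and intersection numbers \cite{Laz}. The reduction to monomial ideals is in the spirit of Ref.~\cite{Aluffi}.

{\bf Lemma 3.-} Let $h$ be tame with zero set $Z$, and suppose $\HA^\circ=0$ and $\HB^\circ=0$. For $E$ adapted to $h$, the number $\ell(E)$ depends only on $Z$. Denoting it by $\ell(Z)$, we have $\ell(Z^*)=\ell(Z)$.

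{\it Proof.-} By Hironaka's theorem there is a birational morphism $X_A\to\PP(\HA)$ from a smooth projective variety such that, for each closed $U\ne\HA$, the ideal of $\PP(U)$ becomes $\cO(-D_U)$, and the union of the divisors $D_U$ has simple normal crossings. Here $D_0=0$. Define $X_B$ and $D_V$ likewise.

The sum of the ideals of $D_U$ and $D_{U'}$ is the ideal of $D_{U\cap U'}$, which is locally principal. Hence near each point the divisors $D_U$ are totally ordered. For closed $U\ne0$, let $C_U$ be the coefficientwise maximum of the $D_{U'}$ with $U'\not\supseteq U$. On $X=X_A\times X_B$ consider the ideal sheaf
\[
J=\sum_{U\ne0\ {\rm closed}}\cO(-C_U)\boxtimes\cO(-D_{U^\circ}),
\]
which is built from $Z$ alone.

A formal curve in $X$ gives power series $x(t),y(t)$ with $x_0,y_0\ne0$. Let $U^{(i)}=\{x_l:l\le i\}^{\circ\circ}$ be the smallest closed subspace containing the $x_l$ with $l\le i$. Along the curve, $D_{U'}$ has order $\min\{i:x_i\notin U'\}$. By the local ordering, the order of $C_U$ is the largest of these numbers over $U'\not\supseteq U$, which is $\min\{i:U\subseteq U^{(i)}\}$. Thus $J$ has order
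\[
\min\{i+j:\ U\subseteq U^{(i)}\mbox{ and }y_j\notin U^\circ\mbox{ for some closed }U\}
=\min\{i+j:\ y_j\notin (U^{(i)})^\circ\}=\gamma .
\]
By Lemma 2, the ideal generated by the components of $F_E$ has the same order along every curve. The two ideals therefore become the same sheaf $\cO(-D)$ on any smooth projective birational model $X'\to X$ on which both are invertible.

Let $\cL$ be the pullback of $\cO(1,1)$, and put $d=M+N-2$. Then $F_E$ defines a morphism from $X'$ onto $\PP(Y_E)$ with hyperplane class $\cL-D$. Consequently $\ell(E)-1$ is the largest $p\le d$ with $(\cL-D)^p\cdot\cL^{d-p}\neq0$. These intersection numbers depend only on $J$. Indeed, for large $a$ the Euler characteristic $\chi(X,J^a\otimes\cL^b)$ is a polynomial in $(a,b)$ whose part of degree $d$ is $(b\cL-aD)^d/d!$. This proves the first claim.

Now $J^a$ is a finite sum of ideals $\cO(-C)\boxtimes\cO(-C')$, with $C,C'$ supported on the normal crossing divisors. Locally these are monomial ideals, so intersection distributes over their sums, and their intersections have the same form. By inclusion and exclusion and the K\"unneth formula, $\chi(X,J^a\otimes\cL^b)$ is a signed sum of products
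\[
\chi\big(X_A,\cO(b)(-C)\big)\,\chi\big(X_B,\cO(b)(-C')\big).
\]
For $Z^*$ we can use the same $X_B$ and the complex conjugate of $X_A$ with its conjugate divisors. Conjugation does not change the first factor in any of these products. Hence $\ell(Z^*)=\ell(Z)$. $\Box$

\section{All 1-undistillable states split into a PPT state and blocks of rank at least $m+n-1$}

Throughout this section $\varrho$ is 1-undistillable and supported on $M\times N$. Among the zero sets $Z$ of tame operators with
\[
Z\subseteq Z(\varrho),\qquad \ell(Z)=\ell(Z(\varrho)),
\]
we choose a minimal one. This is possible because descending chains of algebraic sets terminate. We write $\cF=\cF(Z)$, $E=E(Z)$, $F=F_E$, $Y=Y_E$ and $\tilde E=E(Z^*)$. Then $\varrho\in\cF$ and $\ell(R(\varrho))=\ell(E)$. Minimality gives
\begin{equation}
\ell(E+\C\ket{\alpha,\beta})=\ell(E)\quad\Longrightarrow\quad\ket{\alpha,\beta}\in E.
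\label{sat}
\end{equation}
Indeed, if $Z=Z(h)$, then $E+\C\ket{\alpha,\beta}$ is adapted to the tame operator $h+\proj{\alpha,\beta}$. The zero set of this operator lies in $Z$ and has the same $\ell$, so it equals $Z$. Hence $\proj{\alpha,\beta}\in\cF$. By Lemma 3, $Z^*$ is also minimal among zero sets with its value of $\ell$, so (\ref{sat}) holds for $\tilde E$ as well.

A product vector $\ket{\alpha,\beta}$ lies in $E$ iff $\braket{\alpha}{x}\braket{\beta}{y}$ vanishes on $Z$. Therefore
\begin{equation}
\ket{\alpha,\beta}\in E\iff\ket{\alpha^*,\beta}\in\tilde E.
\label{conj}
\end{equation}

{\bf Lemma 4.-} The space $E$ contains finitely many (possibly no) maximal nonzero subspaces of the form $A_j\otimes B_j$, $j=1,\dots,s$, and they are linearly independent. If $\pi_j$ is the orthogonal projector onto $A_j\otimes B_j$, then
\begin{equation}
Y=\{e\in E:\ \pi_je\mbox{ has Schmidt rank at most one for every }j\}.
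\label{Y}
\end{equation}
Moreover, the $A_j\otimes B_j$ are all the joint eigenspaces of the adjoints $P^\dagger$ of a family of idempotents $P$ on $E$ satisfying $gP=P^\dagger g$ for all $g\in\cF$. The same statements hold for $Z^*$ and $\tilde E$, with the subspaces $A_j^*\otimes B_j$.

{\it Proof.-} The last sentence follows from the rest and (\ref{conj}), since we only use (\ref{sat}) and the results of Section II.

{\it Step 1: the idempotents.} Let $c$ be a chain $0=U_0\subset\dots\subset U_p=\HA$ of closed subspaces, and put $V_i=U_i^\circ$. Define
\[
Y_c=F(U_1\times V_0)+\dots+F(U_p\times V_{p-1}).
\]
If $u_i\in U_i$ and $v_i\in V_{i-1}$, then $F(u_i,v_j)=0$ for $i<j$. Hence $F(\sum t^iu_i,\sum t^{-j}v_j)\to\sum F(u_i,v_i)$, and $Y_c\subseteq Y$. Call $c$ {\em full} if $Y_c$ is dense in $Y$. The chain $0\subset\HA$ is full.

For a full chain, the spaces $W_i={\rm span}\,F(U_i\times V_{i-1})$ span $E$. By (\ref{orth}) they are mutually orthogonal with respect to every $g\in\cF$. No nonzero vector of $E$ is annihilated by all $g\in\cF$, so $E=\bigoplus_iW_i$. The associated idempotents $P_i$ satisfy $gP_i=P_i^\dagger g$. By (\ref{orth}) the sets $F(U_{i-1}\times\HB)$ and $F(\HA\times V_i)$ are also $g$-orthogonal to $W_i$ for every $g$, whence
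\begin{equation}
P_iF(U_{i-1}\times\HB)=0=P_iF(\HA\times V_i).
\label{kill}
\end{equation}
Our family consists of the $P_i$ of all full chains. Each member $P$ satisfies
\begin{equation}
Pe+(1-P)e'\in Y\qquad\mbox{for all }e,e'\in Y,
\label{mix}
\end{equation}
since this holds for $e,e'$ in the dense subset $Y_c$.

{\it Step 2: the joint eigenspaces.} A joint eigenspace of the adjoints is specified by choosing one index $i(c)$ in each full chain and requiring $P_{i(c)}^\dagger\psi=\psi$. Let $A$ be the space of vectors orthogonal to all $U_{i(c)-1}$, and $B$ the space of vectors orthogonal to all $V_{i(c)}$. By (\ref{kill}) the eigenspace lies in $A\otimes B$.

Conversely, let $\ket{\alpha,\beta}\in A\otimes B$. Then $f(x,y)=\braket{\alpha}{x}\braket{\beta}{y}$ vanishes on $U\times U^\circ$ for every member $U$ of every full chain. Take a nonzero $e\in Y$ outside the closures of the finitely many $Y_c$ with $c$ not full, and consider an arc in the fiber $F^{-1}(e)$. By Lemma 2, $(x_i,y_j)\in Z$ for $i+j<0$, and $e=\sum_iF(x_i,y_{-i})$.

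The distinct spaces $U^{(i)}=\{x_l:l\le i\}^{\circ\circ}$, together with $\HA$, form a chain $c$, and $y_j\in(U^{(i)})^\circ$ for $j<-i$. In particular $F(x_i,y_{-i})$ lies in $F(U^{(i)}\times(U^{(i-1)})^\circ)$, and it vanishes if $U^{(i)}=U^{(i-1)}$. Thus $e\in Y_c$, and $c$ must be full. It follows that $f(x_i,y_j)=0$ for $i+j<0$, so $f$ has no pole along the arc.

Therefore $f$ takes finitely many values on a general fiber of $F$, which means $\ell(E+\C\ket{\alpha,\beta})=\ell(E)$. By (\ref{sat}), $\ket{\alpha,\beta}\in E$. This vector is orthogonal to $W_i$ for $i\ne i(c)$, so it lies in the eigenspace. The eigenspace thus equals $A\otimes B$.

Every nonzero product vector $\ket{\alpha,\beta}\in E$ lies in one of these spaces. To see this, let $i(c)$ be the first index for which $\alpha$ is not orthogonal to $U_i$; then $\beta\perp V_{i(c)}$. The product vectors of a subspace $A'\otimes B'\subseteq E$ form an irreducible variety, so they all lie in the same eigenspace. Hence the nonzero joint eigenspaces are exactly the maximal product subspaces. As eigenspaces, they are finite in number and independent.

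{\it Step 3: the remaining directions are free.} Let $\Lambda=\{v\in E:Y+\C v\subseteq Y\}$, a linear subspace. For $v\in\Lambda$ and $e\in Y$, (\ref{mix}) gives $e+tPv=P(e+tv)+(1-P)e\in Y$. So every $P$ preserves $\Lambda$.

Let $P,Q$ belong to the family. By (\ref{mix}), $\exp(tP)=1-P+e^tP$ preserves the cone $Y$, and so does $\exp(tQ)$. The Lie algebra of the group of linear automorphisms of $Y$ therefore contains
\[
\Delta=PQ(1-P)=\tfrac12\big([P,Q]+[P,[P,Q]]\big).
\]
As $\Delta^2=0$, the map $1+t\Delta$ preserves $Y$. Applying it to $Pe+(1-P)e'$ gives $e''=Pe+t\Delta e'+(1-P)e'\in Y$. By (\ref{mix}) again,
\[
e+t\Delta e'=Pe''+(1-P)e\in Y .
\]
Since $Y$ spans $E$, we get $\Delta E\subseteq\Lambda$. The same argument applies to $(1-P)QP$, so $[P,Q]E\subseteq\Lambda$.

The adjoints thus preserve the orthogonal complement of $\Lambda$ in $E$ and commute on it. This complement is then spanned by joint eigenvectors. Equivalently,
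\begin{equation}
E_0\equiv\{e\in E:\pi_je=0\mbox{ for all }j\}\subseteq\Lambda .
\label{E0}
\end{equation}

{\it Step 4: proof of (\ref{Y}).} The set $\pi_jY$ consists precisely of the product vectors of $A_j\otimes B_j$, including zero. Each $\pi_jP$ is $\pi_j$ or $0$. Fix $j$ and $e,e'\in Y$, and apply $e\mapsto Pe+(1-P)e'$ successively for all $P$ with $\pi_jP=\pi_j$. For every $i\neq j$ one of these $P$ has $\pi_iP=0$. We obtain a point of $Y$ with the same $\pi_j$-component as $e$ and the same other components as $e'$. So every tuple of product vectors occurs as $(\pi_1e,\dots,\pi_se)$ with $e\in Y$. Together with (\ref{E0}) this gives (\ref{Y}). $\Box$

We can now prove the main result.

{\bf Theorem 1.-} Let $\varrho$ be a 1-undistillable state. There are linearly independent subspaces $R_0,\ A_1\otimes B_1,\dots,A_s\otimes B_s$ and a decomposition into positive operators
\begin{equation}
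\varrho=\varrho_0+\varrho_1+\dots+\varrho_s
\label{dec}
\end{equation}
(possibly with $\varrho_0=0$ or $s=0$) such that:

(i) $\varrho_0$ is PPT and has range $R_0$.

(ii) For $j\ge1$, the reduced states of the {\em block} $\varrho_j$ have ranges $A_j$ and $B_j$. With $m_j=\dim A_j$ and $n_j=\dim B_j$,
\begin{equation}
r(\varrho_j)\ge m_j+n_j-1.
\label{rank}
\end{equation}

(iii) Each block is a local filtering of $\varrho$, that is, $\varrho_j=(K_j\otimes L_j)^\dagger\varrho\,(K_j\otimes L_j)$.

(iv) Every product vector in $R(\varrho)$ lies in one of the $A_j\otimes B_j$.

In particular, $\varrho$ is PPT iff all blocks are PPT, and $\varrho$ is separable iff $\varrho_0=0$ and all blocks are separable.

{\it Proof.-} We take the $A_j\otimes B_j$ of Lemma 4, so (iv) holds.

{\it The decomposition.} Suppose that $\varrho v=0$ for some nonzero $v\in E_0$. Then the projection from $Y$ to $R(\varrho)$ is constant on the lines $e+\C v\subseteq Y$, contradicting $\ell(R(\varrho))=\ell(E)$. So $\varrho$ is positive definite on $E_0$. Put $R_0=\varrho E_0$. It has the dimension of $E_0$ and contains no nonzero vector orthogonal to $E_0$. Hence
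\begin{equation}
E=R_0\oplus(A_1\otimes B_1)\oplus\dots\oplus(A_s\otimes B_s).
\label{sum}
\end{equation}
Let $T_0,\dots,T_s$ be the idempotents of this direct sum. Each $P$ preserves $E_0$, and $P^\dagger\varrho=\varrho P$, so each $P^\dagger$ preserves all the summands.

For $j\ge1$, the range of $T_j^\dagger$ therefore consists of joint eigenvectors of the $P$, with the eigenvalues that the $P^\dagger$ have on $A_j\otimes B_j$. For $g\in\cF$, the relation $gP=P^\dagger g$ shows that $gT_j^\dagger$ has its range in $A_j\otimes B_j$. Taking adjoints as well, we find $T_igT_j^\dagger=0$ whenever $i\ne j$. Thus
\begin{equation}
g=\sum_{j=0}^sg_j,\qquad g_j=T_jg=T_jgT_j^\dagger\qquad(g\in\cF).
\label{diag}
\end{equation}
For $j\ge1$, every Hermitian operator on $A_j\otimes B_j$ is a real combination of product projectors from $\cF$. So all $g_j$, including $g_0$, belong to $\cF$. For $g=\varrho$ we obtain (\ref{dec}), with $R(\varrho_0)=T_0R(\varrho)=R_0$.

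{\it Proof of (ii).} By (\ref{Y}),
\[
\dim R_0+\sum_{j\ge1}(m_j+n_j-1)=\ell(E)=\ell(R(\varrho))\le\dim R_0+\sum_{j\ge1}\ell(R(\varrho_j)).
\]
Since $\ell(R(\varrho_j))\le m_j+n_j-1$, equality holds for every $j$. This gives (\ref{rank}) and shows that the local ranks of $\varrho_j$ are $m_j$ and $n_j$.

{\it Isolating one block.} Fix $j\ge1$ and put $\omega_j=\varrho_0+\sum_{i\ge1,\,i\ne j}\pi_i$, a positive element of $\cF$. We claim that for each nonzero $\ket{a,b}\in A_j\otimes B_j$ there are $x,y$ with
\begin{equation}
\omega_j(x,y)=0,\qquad\pi_j\ket{x,y}=\ket{a,b}.
\label{iso}
\end{equation}
The vector $e=T_j^\dagger\ket{a,b}$ satisfies $\pi_je=\ket{a,b}$ and is orthogonal to the other summands of (\ref{sum}). By (\ref{Y}) it lies in $Y$, so it is the limit of $F$ along an arc. Since $\omega_je=0$, (\ref{pyth}) gives $\omega_j(x_i,y_{-i})=0$ for all $i$. Also $\pi_j\ket{x(t),y(t)}\to\ket{a,b}$. This limit is the product of the leading coefficients of the projections of $x(t)$ onto $A_j$ and of $y(t)$ onto $B_j$. So it equals $\pi_j\ket{x_i,y_{-i}}$ for some $i$, which proves the claim.

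{\it Proof of (i).} Let $\tilde Y,\tilde E_0,\tilde\pi_j$ be the objects of Lemma 4 for $Z^*$. The operator $\tau=\varrho_0^{T_A}$ lies in $\cF(Z^*)$, so its range is in $\tilde E$. Since $\tau(x^*,y)=\varrho_0(x,y)\ge0$, its quadratic form is nonnegative on $\tilde Y$.

We have $\tilde Y+\tilde E_0=\tilde Y$. Hence $\tau$ is nonnegative on $\tilde E_0$. Moreover, if $v\in\tilde E_0$ and $\bra{v}\tau\ket{v}=0$, then nonnegativity on $e+\C v$ forces $\bra{e}\tau\ket{v}=0$ for all $e\in\tilde Y$, so $\tau v=0$. The Schur complement
\[
q(e)=\min_{v\in\tilde E_0}\bra{e+v}\tau\ket{e+v}
\]
is therefore a well defined Hermitian form on $\tilde E/\tilde E_0$. We identify this quotient with $\bigoplus_jA_j^*\otimes B_j$ by means of the $\tilde\pi_j$. By (\ref{Y}), $q$ is nonnegative on all tuples of product vectors.

For $x,y$ as in (\ref{iso}), the class of $F_{\tilde E}(x^*,y)$ is a nonzero multiple of $\ket{a^*,b}$ in position $j$ and zero elsewhere. The value of $q$ on it is at most $\varrho_0(x,y)=0$. So $q$ vanishes on the product vectors of each summand, and hence on each summand. Nonnegativity on $u+\lambda u'$, for product vectors $u,u'$ in different summands and all $\lambda\in\C$, makes the cross terms vanish too. Thus $q=0$, and $\bra{e}\tau\ket{e}\ge q(e)=0$ for all $e\in\tilde E$. This is (i).

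{\it Proof of (iii).} By (i), $\omega_j$ is PPT and hence tame. By Lemma 1 its zero set is a finite union of products of subspaces. By (\ref{iso}), one of them, $U\times V$, projects onto $A_j\times B_j$. Let $K_j:A_j\to U$ and $L_j:B_j\to V$ be right inverses of the projections. All terms of (\ref{dec}) other than $\varrho_j$ vanish on $U\times V$. So $\varrho(K_ja,L_jb)=\varrho_j(a,b)$ for all $a\in A_j$, $b\in B_j$, which is (iii).

The last sentence of the theorem follows from (i), (iii) and (iv), because local filtering preserves both the PPT property and separability. $\Box$

\section{Distillability and separability criteria}

\subsection{Rank below $M+N-1$.}

A 1-undistillable state with a local rank at most two is PPT. Theorem 1 therefore gives a criterion involving only the range. {\em An NPT state is 1-distillable unless, for some $m,n\ge3$, its range contains a subspace of dimension at least $m+n-1$ lying in an $m\times n$ space.} For extreme points this becomes a sharp threshold.

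{\bf Theorem 2.-} Let $\varrho$ be an extreme point of the convex set of normalized 1-undistillable states, supported on $M\times N$. If $\varrho$ is NPT, then $r(\varrho)\ge M+N-1$. For all $M,N\ge3$ there is such a state of rank exactly $M+N-1$.

{\it Proof.-} All terms of (\ref{dec}) are 1-undistillable and have independent ranges, so only one is nonzero. It is not $\varrho_0$, which is PPT. Thus (\ref{rank}) applies to $\varrho$. The states attaining the bound are obtained in Section IV\,D. $\Box$

Let $r=r(\varrho)\le M+N-2$. The product vectors in the kernel form a section of the Segre variety $\PP(\HA)\times\PP(\HB)$ by $r$ hyperplanes. This section is nonempty and each of its components has dimension at least $M+N-2-r$. We call $\varrho$ {\em regular} if the dimension is exactly $M+N-2-r$. Regularity holds for a dense open set of ranges. It holds for mixtures of $r$ product vectors in general position, and for the ``good'' states of Ref.~\cite{CD13} of these ranks.

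{\bf Theorem 3.-} Let $\varrho$ be regular and supported on $M\times N$, with $r(\varrho)\le M+N-2$. Then $\varrho$ is either PPT or 1-distillable. If $r(\varrho)\le M+N-3$, it is either separable or 1-distillable.

{\it Proof.-} Let $\varrho$ be 1-undistillable. The proof does not use $M\le N$, so we may exchange the parties.

Suppose a block has $m_j,n_j\ge2$. By (\ref{rank}) we cannot have both $m_j=M$ and $n_j=N$; say $m_j<M$. On $\PP(A_j^\perp)\times\PP(\HB)$, membership in the kernel imposes only $r-r(\varrho_j)$ equations. Their solutions have dimension at least
\[
M-m_j+N-2-r+r(\varrho_j)\ge(M+N-2-r)+(n_j-1),
\]
against regularity. So every block has a local rank one and is separable. By Theorem 1, $\varrho$ is PPT.

Now let $\delta=M+N-r\ge3$. By Theorem 1(iv) it suffices to show that $R(\varrho)$ is spanned by product vectors, since then $\varrho_0=0$. In the rest of this proof closed subspaces refer to $Z(\varrho)$.

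Let $U$ be closed, with $U$ and $V=U^\circ$ nonzero, of dimensions $u$ and $v$. Regularity and Lemma 1 give $u+v=\delta$. Put $G(x,y)=\sqrt\varrho\,\ket{x,y}$, and let $W_U$ and $W_V$ be the spans of $G(U\times\HB)$ and $G(\HA\times V)$. They are orthogonal by (\ref{orth}). A vector $x\in U$ outside the finitely many smaller closed subspaces has $\{x\}^\circ=V$, so $\dim W_U\ge N-v$. Likewise $\dim W_V\ge M-u$. These two numbers add up to $r$. Hence both bounds are equalities and $R(\varrho)=W_U\oplus W_V$.

Since $\delta\ge3$ we may assume $u\ge2$. The determinant of $G(x,\cdot):\HB/V\to W_U$ is a form of degree $N-v\ge1$ in $x\in U$, vanishing exactly on the smaller closed subspaces. Its zero set is thus a union of closed hyperplanes $U_1,\dots,U_p$ of $U$. By the preceding paragraph, $U_i^\circ=V\oplus\C y_i$ for some $y_i$, and $W_{U_i}$ is a hyperplane of $W_U$. Let $w_i\in W_U$ be a normal vector to it.

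For $x\in U\setminus U_i$, the vector $G(x,y_i)$ is a nonzero multiple of $w_i$. At a general point of $U_i$ our map has kernel $\C y_i$ and image $W_{U_i}$, so the determinant has a simple zero there. Hence $p=N-v$.

For $l\ne i$, choosing $x\in U_l\setminus U_i$ shows that $w_i\in W_{U_l}$. So the $w_i$ are an orthogonal basis of $W_U$, and the $y_i$ are a basis of $\HB/V$. By (\ref{orth}), $\bra{w_i}\sqrt\varrho\,\ket{x,y}$ vanishes for all $x\in\HA$ and all $y$ in the hyperplane $V+{\rm span}\{y_l:l\ne i\}$. Hence $\sqrt\varrho\,w_i$ is a product vector, and $\sqrt\varrho\,W_U$ is spanned by product vectors.

The same argument, with the parties exchanged, applies to $V'=U_1^\circ$, which has dimension at least two. Since $W_{V'}\supseteq W_V$, product vectors span $\sqrt\varrho\,(W_U+W_{V'})=R(\varrho)$. $\Box$

The second statement does not extend to rank $M+N-2$, since there are regular PPT entangled $3\times N$ states of rank $N+1$ \cite{CD13}.

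\subsection{Rank $N+k$.}

We now drop regularity and measure the rank by its excess over the larger local rank.

{\bf Theorem 4.-} Let $\varrho$ be supported on $M\times N$, with $r(\varrho)\le N+k$.

(i) If $\varrho$ is 1-undistillable, its blocks satisfy $\sum_{j\ge1}(m_j-1)\le k$.

(ii) For $k\ge1$, $\varrho$ is PPT iff $\bra{\psi}\varrho^{T_A}\ket{\psi}\ge0$ for all $\psi$ of Schmidt rank at most $k+1$.

{\it Proof.-} Let $n_0$ be Bob's local rank of $\varrho_0$. As $\varrho_0$ is PPT, $r(\varrho_0)\ge n_0$ \cite{rank2}. The ranks in (\ref{dec}) add up, and $N\le n_0+\dots+n_s$. By (\ref{rank}),
\[
N+k\ge r(\varrho)\ge n_0+\sum_{j\ge1}(m_j+n_j-1)\ge N+\sum_{j\ge1}(m_j-1).
\]
This proves (i). The condition in (ii) is clearly necessary. If it holds, $\varrho$ is 1-undistillable, and each block inherits the condition by local filtering. Every vector of $A_j^*\otimes B_j$ has Schmidt rank at most $m_j\le k+1$. So all blocks are PPT, and so is $\varrho$. $\Box$

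\subsection{Separability check.}

For separability the reduction to $(k+1)\times N$ systems can be carried out without finding any product vector. Given $\varrho$ with $r(\varrho)\le N+k$, we proceed as follows.
\begin{itemize}
\item If $\varrho$ is NPT, it is entangled.
\item Otherwise we solve two systems of real linear equations to find
\[
{\cal C}=\{g=g^\dagger:R(g)\subseteq R(\varrho),\ R(g^{T_A})\subseteq R(\varrho^{T_A})\},\qquad
{\cal A}=\{T\in{\rm End}\,R(\varrho):T{\cal C}\subseteq{\cal C}\}.
\]
\item We compute the minimal idempotents $Q_l$ of the real algebra ${\cal A}$, and put $\sigma_l=Q_l\varrho$.
\end{itemize}
The space ${\cal C}$ comes from the extremality test of Ref.~\cite{LMO}, and ${\cal A}$ is similar to the center used in Ref.~\cite{ZZ}. For $T\in{\cal A}$ the operator $T\varrho$ is Hermitian, so $T$ is self-adjoint for the scalar product $\bra{\cdot}\varrho^{-1}\ket{\cdot}$ on $R(\varrho)$. An algebra of self-adjoint operators is commutative. The $Q_l$ are thus its joint spectral projectors, $\sigma_l=Q_l\varrho Q_l^\dagger\ge0$, and $\varrho=\sum_l\sigma_l$.

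{\bf Theorem 5.-} (i) A PPT state supported on $M\times N$ with $r(\varrho)\le N+k$ is separable iff every $\sigma_l$ has rank at most $k+1$ on Alice's side and is separable.

(ii) Fix $k$. For normalized states of rank at most $N+k$ with entries in $\mathbb{Q}(i)$, there is an algorithm that accepts all separable states and rejects all states at trace distance more than $\epsilon$ from the separable set. It runs in time polynomial in the input length and $\log(1/\epsilon)$.

{\it Proof.-} (i) Sufficiency is clear. Let $\varrho=\sum_i\proj{p_i}$ with product vectors $p_i$. Each $\proj{p_i}$ lies in ${\cal C}$, so $Q_l\proj{p_i}$ is Hermitian, and $Q_lp_i$ is $p_i$ or $0$. Hence each $\sigma_l$ is separable.

To bound the local ranks, apply Theorem 1, where now $R_0=0$. Any $g\in{\cal C}$ lies in $\cF$, so by (\ref{diag}) it is the sum of the Hermitian operators $g_j=T_jg$. The $g_j$ are supported on the independent spaces $A_j\otimes B_j$, and the $g_j^{T_A}$ on the independent spaces $A_j^*\otimes B_j$. Thus $R(g_j)\subseteq R(g)$ and $R(g_j^{T_A})\subseteq R(g^{T_A})$, so $g_j\in{\cal C}$. The restrictions of the $T_j$ to $R(\varrho)$ are therefore idempotents of ${\cal A}$ adding up to the identity. Each $\sigma_l$ is then supported in one $A_j\otimes B_j$, and $m_j\le k+1$ by Theorem 4.

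(ii) The $Q_l$ are the spectral projectors of a suitable rational element of ${\cal A}$. So each $\sigma_l$ and its local supports can be computed exactly, over a number field of degree at most $2r(\varrho)$, in polynomial time. We reject if some $\sigma_l$ has rank above $k+1$ on Alice's side. By convexity it remains to test each normalized $\sigma_l$ to accuracy $\epsilon$, in an $m\times n$ system with $m\le k+1$.

For Hermitian $W$, the inequality ${\rm Tr}\,W\sigma\le\gamma$ fails for some normalized separable $\sigma$ iff there are $x\in\C^m$ and $\lambda\in\mathbb{R}$ with
\[
\|x\|=1,\qquad\lambda>\gamma,\qquad\det(\lambda-\bra{x}W\ket{x})=0 .
\]
This system has $2m+1$ real variables and degree at most $2n$. With a bounded number of variables, solvability is decidable in time polynomial in the degree and the bit length \cite{Renegar}. We thus have a polynomial time validity oracle for the separable set. That set contains a ball of inverse polynomial radius around the maximally mixed state, and the ellipsoid method turns the oracle into a weak membership test that is polynomial in $\log(1/\epsilon)$ (Ref.~\cite{GLS}, Chapter 4). We apply this test after mixing in a fraction $\epsilon/4$ of the maximally mixed state, which moves separable states into the interior. $\Box$

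\subsection{Example: rank $M+N-1$.}

We finish by showing that the thresholds in Theorems 2 and 4(ii), and in the first statement of Theorem 3, cannot be improved. As in the two-qutrit example of Ref.~\cite{CD16}, we perturb a PPT state whose partial transpose has only vectors of high Schmidt rank in its kernel.

Let $3\le M\le N$, label the local bases from $0$, and put $\ket{s_p}=\sum_{i+j=p}\ket{i,j}$ for $0\le p\le M+N-2$. For $z\in\C$ let $x_z=\sum_iz^i\ket{i}$ and $y_z=\sum_jz^j\ket{j}$. Choose distinct positive numbers $t_1,\dots,t_{M-1}$. Averaging $\proj{x_z,y_z}$ over each circle $|z|^2=t_l$ and summing gives
\[
\sigma=\sum_p\Big(\sum_lt_l^p\Big)\proj{s_p}.
\]
A vector $\psi$ is in the kernel of $\sigma^{T_A}$ iff it is orthogonal to all $\ket{x_z^*,y_z}$ on these circles. This means that each polynomial $\sum_i\psi_{i,i+d}\,t^i$ vanishes at all $t_l$, and so is a multiple $c_d$ of
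\[
\prod_l(t-t_l)=\sum_{i=0}^{M-1}q_it^i .
\]
All $q_i$ are nonzero, so $c_d=0$ unless $0\le d\le N-M$, and $\psi_{ij}=q_ic_{j-i}$. The rows of this matrix are multiples of successive shifts of one vector. Hence every nonzero $\psi$ in the kernel has Schmidt rank $M$.

By compactness, for small $\eta>0$ the partial transpose of
\[
\varrho_\eta=\sigma-\eta\proj{0,0}
\]
is positive on all nonzero vectors of Schmidt rank at most $M-1$. On $\sum_iq_i\ket{i,i}$ it takes the value $-\eta q_0^2$. Since $\ket{0,0}=\ket{s_0}$, the operator $\varrho_\eta$ is a 1-undistillable NPT state of rank $M+N-1$. Taking $k=M-1$, we see that $k+1$ cannot be replaced by $k$ in Theorem 4(ii).

The map $(x,y)\mapsto(\braket{s_p}{x,y})_p$ is multiplication of polynomials. The kernel of $\varrho_\eta$ therefore contains no product vector, which is the generic situation at this rank. So the first statement of Theorem 3 does not extend to rank $M+N-1$.

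Finally, write $\varrho_\eta$ as a mixture of extreme 1-undistillable states. One of them, $\tau$, is NPT. Let $m,n\ge2$ be its local ranks. By the first part of Theorem 2, $r(\tau)\ge m+n-1$.

Suppose $m<M$, and let $U$ be the kernel of Alice's reduced state. Products of polynomials from $U$ and $\HB$ have at least $(M-m)+N-1$ different degrees, and so span a space of at least that dimension. The range of $\tau$ lies in ${\rm span}\{\ket{s_p}\}$ and is orthogonal to $U\otimes\HB$. Hence $r(\tau)\le m$, a contradiction. In the same way $n=N$. So $\tau$ is supported on $M\times N$ and has rank $M+N-1$. This completes the proof of Theorem 2.

\section{Conclusions}

Positivity of $\varrho^{T_A}$ on vectors of Schmidt rank two is enough to force the block decomposition of Theorem 1. Any failure of the PPT property is confined to blocks of rank at least $m+n-1$, and this bound is attained for all $m,n\ge3$. The decomposition also extends the separability test of Ref.~\cite{HLVC} from rank $N$ to rank $N+k$. We have not addressed the following questions.
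\begin{itemize}
\item Our results concern a single copy. With several copies, the blocks may activate one another or be activated by $\varrho_0$, and Theorem 1 does not control this.
\item The reduction in Theorem 5(i) is exact, but the remaining $(k+1)\times N$ problems are solved only to a prescribed accuracy. We do not know whether an exact polynomial time test exists for every fixed $k$.
\item With three or more parties, one coefficient of an arc can enter several leading terms, and the argument for (\ref{mix}) breaks down. A multipartite version of Theorem 1 needs a substitute for that step.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Peres} A. Peres, Phys. Rev. Lett. {\bf 77}, 1413 (1996).
\bibitem{sep} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A {\bf 223}, 1 (1996).
\bibitem{tran} P. Horodecki, Phys. Lett. A {\bf 232}, 333 (1997).
\bibitem{bound} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. Lett. {\bf 80}, 5239 (1998).
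\bibitem{evidence} D. P. DiVincenzo, P. W. Shor, J. A. Smolin, B. M. Terhal, and A. V. Thapliyal, Phys. Rev. A {\bf 61}, 062312 (2000); W. D\"ur, J. I. Cirac, M. Lewenstein, and D. Bru\ss, Phys. Rev. A {\bf 61}, 062313 (2000).
\bibitem{Gurvits} L. Gurvits, in {\it Proc. 35th ACM Symposium on Theory of Computing} (2003), p. 10.
\bibitem{rank2} P. Horodecki, J. A. Smolin, B. M. Terhal, and A. V. Thapliyal, Theor. Comput. Sci. {\bf 292}, 589 (2003).
\bibitem{KCKL} B. Kraus, J. I. Cirac, S. Karnas, and M. Lewenstein, Phys. Rev. A {\bf 61}, 062302 (2000).
\bibitem{HLVC} P. Horodecki, M. Lewenstein, G. Vidal, and I. Cirac, Phys. Rev. A {\bf 62}, 032310 (2000), quant-ph/0002089.
\bibitem{CD11} L. Chen and D. \v{Z}. Djokovi\'c, {\it Distillability and PPT entanglement of low-rank quantum states}, arXiv:1101.5134.
\bibitem{CD16} L. Chen and D. \v{Z}. Djokovi\'c, {\it Non-positive-partial-transpose quantum states of rank four are distillable}, arXiv:1602.04416.
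\bibitem{Ding} T. Ding and L. Chen, {\it Entanglement distillation in terms of Schmidt rank and matrix rank}, arXiv:2304.05563.
\bibitem{CD13} L. Chen and D. \v{Z}. Djokovi\'c, {\it Properties and construction of extreme bipartite states having positive partial transpose}, Commun. Math. Phys. {\bf 323}, 241 (2013), arXiv:1203.1364.
\bibitem{LMS} J. M. Leinaas, J. Myrheim, and P. \O. Sollid, {\it Numerical studies of entangled PPT states in composite quantum systems}, arXiv:1002.1949.
\bibitem{ZZ} C. Zhang and H. Zhu, {\it Intercalate matrices and the Hopf--Stiefel function}, arXiv:2612.43074.
\bibitem{LP} B. Lovitz and F. Petrov, {\it A generalization of Kruskal's theorem on tensor decomposition}, Forum Math. Sigma {\bf 11}, e27 (2023).
\bibitem{JLV} N. Johnston, B. Lovitz, and A. Vijayaraghavan, {\it Computing linear sections of varieties: quantum entanglement, tensor decompositions and beyond}, in {\it Proc. 64th IEEE Symposium on Foundations of Computer Science} (2023).
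\bibitem{Laz} R. Lazarsfeld, {\it Positivity in Algebraic Geometry}, Vols. I and II (Springer, Berlin, 2004).
\bibitem{Aluffi} P. Aluffi, {\it Segre classes as integrals over polytopes}, J. Eur. Math. Soc. {\bf 18}, 2849 (2016).
\bibitem{LMO} J. M. Leinaas, J. Myrheim, and E. Ovrum, {\it Extreme points of the set of density matrices with positive partial transpose}, arXiv:0704.3348.
\bibitem{Renegar} J. Renegar, J. Symbolic Comput. {\bf 13}, 255 (1992).
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, {\it Geometric Algorithms and Combinatorial Optimization} (Springer, Berlin, 1988).
\end{thebibliography}

\end{document}
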